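\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphprop}[alphthm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{Q}[thm]{Question}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\Nd{\mathcal{N}}
\def\LL{\mathbf{L}}
\def\rr{\mathrm{r}}
\def\sr{\mathrm{s}}
\def\supp{\mathrm{supp}}
\def\row{\mathrm{row}}
\def\tI{\tilde{I}}
\def\eps{\varepsilon}

\begin{document}

\title{Ghostly ideals and partial Property A via a separating hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhang proved that the geometric and the ghostly ideal associated to a countably generated invariant open set coincide exactly when the space has partial Property A. We give a short and self-contained proof of this theorem. If partial Property A fails, a separating hyperplane in a finite-dimensional space yields a matrix which is positive on large balls but has a negative eigenvalue. The negative part of a direct sum of such matrices is a ghost outside the geometric ideal. As a special case, we obtain a direct proof of the Roe--Willett characterisation of Property A. We also show that countable generatedness cannot be dropped.
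\end{abstract}

\maketitle

\noindent\textit{Mathematics Subject Classification} (2020): 47L20, 46L05, 51F30.\\
\textit{Keywords: Uniform Roe algebras, Geometric and ghostly ideals, Partial Property A, Convex separation}

\section{Introduction}\label{sec:intro}

The uniform Roe algebra $C^*_u(X)$ of a discrete metric space $X$ of bounded geometry grew out of Roe's work on index theory (see \cite{Roe03}), and its ideals reflect the behaviour of $X$ at infinity. Chen and Wang \cite{CW04} classified the ideals in which the finite propagation operators are dense. These correspond to the open subsets of $\beta X$ which are invariant under the coarse groupoid $G(X)$ of Skandalis, Tu and Yu \cite{STY02}. Under Yu's Property A there are no other ideals \cite{CW05}. Without Property A there always are, since Roe and Willett \cite{RW14} showed that the ideal $I_G$ of ghost operators is then strictly larger than the ideal of compact operators.

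Wang and Zhang \cite{WZ} developed a relative version of this picture.\footnote{Numbered references to \cite{WZ} follow the arXiv version of January 2023.} Every ideal $I$ determines an invariant open set $U(I)\subseteq\beta X$, and every invariant open set $U$ determines a \emph{geometric ideal} $I(U)$ and a \emph{ghostly ideal} $\tI(U)$ (see Section \ref{sec:ideals}). Their starting point is the following.

\begin{alphthm}[Theorem \ref{thm:sandwich}; {\cite[Theorem 5.4]{WZ}}]\label{intro:sandwich}
Among the ideals $I$ in $C^*_u(X)$ with $U(I)=U$, the smallest is $I(U)$ and the largest is $\tI(U)$.
\end{alphthm}

The ideals in between remain hard to describe; see \cite{GQW26} for recent progress. The main theorem of \cite{WZ} tells us when the two ends meet. One says that $X$ has \emph{partial Property A towards $\beta X\setminus U$} if the restriction of $G(X)$ to $\beta X\setminus U$ is amenable.

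\begin{alphthm}[Theorem \ref{thm:main}; {\cite[Theorem 8.21]{WZ}}]\label{intro:main}
Let $X$ be a discrete metric space of bounded geometry, and let $U\subseteq\beta X$ be a non-empty countably generated invariant open set. The following are equivalent:
\begin{enumerate}
\item $X$ has partial Property A towards $\beta X\setminus U$;
\item $\tI(U)=I(U)$;
\item $I_G\subseteq I(U)$.
\end{enumerate}
\end{alphthm}

The assumption $U\neq\emptyset$ is implicit in \cite{WZ}. It is needed, because for $U=\emptyset$ condition (2) always holds and condition (3) never does. The case $U=X$ is the theorem of Roe and Willett.

Our purpose is to give a simpler proof of Theorem \ref{intro:main}. The difficulty lies in ``(3) $\Rightarrow$ (1)'', and we know of two earlier routes to a ghost. The one in \cite{WZ} follows \cite{RW14}. It passes through a partial operator norm localisation property, a partial version of Sako's theorem \cite{Sak14}, permanence under finite unions and a decomposition of $X$ into annuli. The other is available for $U=X$, and is the one behind the recent papers \cite[Section 2]{FLZ26} and \cite[Section 3]{DT26}. It obtains weak expanders from Elek's theorem on uniform local amenability \cite{Ele21}, makes them disjoint, and then applies a Cheeger inequality as in \cite[Section 3]{RW14}.

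We use none of these ingredients. The idea is to localise \emph{positivity} instead of the norm. Property A asks that a certain convex cone of kernels should meet a small cube around the constant kernel $1$. If it does not, then the normal vector of a separating hyperplane is, after rescaling, a self-adjoint contraction which is positive on large balls and has a negative eigenvalue of definite size (Lemma \ref{lem:separation}). The negative part of a direct sum of such contractions is a ghost (Lemma \ref{lem:ghost}). These two lemmas and one paragraph make up the whole implication. Apart from the basic structure of $G(X)$, which enters the statements, the proofs of Theorems \ref{intro:sandwich} and \ref{intro:main} use only textbook analysis.

Several ideas are borrowed. Building a ghost by functional calculus from a block diagonal operator is the strategy of \cite{RW14}, and placing the blocks outside a cofinal sequence of sets is its adaptation in \cite{WZ}. Separating a cone of kernels is the classical way to find obstructions to embeddings into Hilbert space \cite{LLR95,Tes09}. Convex duality has been applied to Property A in \cite{BN21,Ele21}, and it underlies \cite{Sak14} through Arveson's extension theorem. For ``(1) $\Rightarrow$ (2)'' we use the familiar Schur multiplier argument (cf.\ \cite{CW05} and \cite[Chapter 11]{Roe03}). What is new, as far as we know, is that the separating functional itself serves as the operator.

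Finally, \cite[Question 9.4]{WZ} asks whether (2) implies (1) for an arbitrary $U$. The answer is no.

\begin{alphprop}[Proposition \ref{prop:counter} and Example \ref{ex:counter}]
Without countable generatedness, both ``(2) $\Rightarrow$ (1)'' and ``(3) $\Rightarrow$ (2)'' in Theorem \ref{intro:main} can fail.
\end{alphprop}

Section \ref{sec:pre} fixes the notation. Section \ref{sec:ideals} treats the two ideals and proves Theorem \ref{intro:sandwich}. In Section \ref{sec:partialA} we express partial Property A inside $X$, and in Section \ref{sec:main} we prove Theorem \ref{intro:main}. Section \ref{sec:countable}, on which nothing else depends, contains the counterexamples.

\section{Preliminaries}\label{sec:pre}

\subsection{Notions from coarse geometry}
Throughout, $(X,d)$ is a non-empty metric space of \emph{bounded geometry}. This means that $b_R:=\sup_{x}|B(x,R)|$ is finite for every $R$, where $B(x,R)$ is the closed ball. For $Y\subseteq X$ we write $Y^c:=X\setminus Y$ and $\Nd_R(Y):=\bigcup_{y\in Y}B(y,R)$. We also put $E_R:=\{(x,y):d(x,y)\le R\}$. A bar over a set denotes its closure in the Stone--\v{C}ech compactification. Such closures are compact and open, and they form a basis of the topology.

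\subsection{Uniform Roe algebras}
An operator $T$ on $\ell^2(X)$ has entries $T(x,y):=\langle T\delta_y,\delta_x\rangle$. It has \emph{propagation at most $R$} if they vanish outside $E_R$, and in that case the Schur test gives
\begin{equation}\label{eq:schur}
\|T\|\le b_R\sup_{x,y}|T(x,y)|.
\end{equation}
The operators of finite propagation form a $*$-algebra $\CC_u[X]$, whose norm closure is $C^*_u(X)$. Ideals of $C^*_u(X)$ are closed and two-sided. An element of $C^*_u(X)$ is a \emph{ghost} if its entries tend to $0$ at infinity in $X\times X$, and $I_G$ is the set of ghosts. We write $\chi_Y$ for the projection onto $\ell^2(Y)$. For a self-adjoint $T$, its \emph{negative part} is $T_-:=(|T|-T)/2$.

\subsection{Coarse groupoids and amenability}
The \emph{coarse groupoid} is
\[
G=G(X):=\bigcup_{R>0}\overline{E_R}\subseteq\beta(X\times X).
\]
By \cite[Proposition 3.2]{STY02}, the operations $\rr(x,y)=x$, $\sr(x,y)=y$ and $(x,y)(y,z)=(x,z)$ extend continuously and make $G$ a locally compact Hausdorff \'etale groupoid with unit space $\beta X$. Every compact subset of $G$ lies in some $\overline{E_R}$. Hence $C_c(G)$ consists of the continuous extensions of the bounded functions supported in some $E_R$.

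A set $K\subseteq\beta X$ is \emph{invariant} if $\rr^{-1}(K)=\sr^{-1}(K)$, and we then denote this subgroupoid by $G_K$. For $f\in C_c(G)$, $\omega\in\beta X$ and $\gamma\in G$, put
\[
\sigma_f(\omega):=\sum_{\sr(\alpha)=\omega}f(\alpha),\qquad
\Delta_f(\gamma):=\sum_{\sr(\alpha)=\rr(\gamma)}|f(\alpha)-f(\alpha\gamma)|.
\]
Since $G$ is \'etale, both are locally finite sums of continuous functions, and so they are continuous. For $x,y\in X$ we have
\[
\sigma_f(x)=\sum_{z\in X}f(z,x),\qquad \Delta_f(x,y)=\sum_{z\in X}|f(z,x)-f(z,y)|.
\]
If $K$ is closed and invariant, the same definitions apply to $g\in C_c(G_K)$. The groupoid $G_K$ is \emph{amenable} if for every $\eps>0$ and every compact $C\subseteq G_K$ there is $g\in C_c(G_K)$, with values in $[0,1]$, such that $\sigma_g(\rr(\gamma))=1$ and $\Delta_g(\gamma)<\eps$ for all $\gamma\in C$.

\subsection{Ideals in spaces}\label{ssec:L}
Following \cite{CW04}, an \emph{ideal in $X$} is a family of subsets of $X$ closed under taking subsets, finite unions and the neighbourhoods $\Nd_R$. For an invariant open set $U\subseteq\beta X$, put
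\[
\LL(U):=\{Y\subseteq X:\overline Y\subseteq U\}.
\]
The sets $\overline{\Nd_R(Y)}$ and $\rr(\overline{E_R}\cap\sr^{-1}(\overline Y))$ are equal. It follows that $\LL(U)$ is an ideal in $X$, and clearly $U=\bigcup_{Y\in\LL(U)}\overline Y$. Conversely, for an ideal $\LL$ in $X$, the same equality shows that the open set $U:=\bigcup_{Y\in\LL}\overline Y$ is invariant, and $\LL(U)=\LL$ by compactness. If $U\ne\emptyset$, then $\LL(U)$ contains a singleton, and hence all finite sets.

The set $U$ is \emph{countably generated} if $\LL(U)$ is the smallest ideal containing some sequence of sets $A_1,A_2,\dots$. In that case put $Y_n:=\Nd_n(A_1\cup\dots\cup A_n)\in\LL(U)$. The subsets of the $Y_n$ form an ideal containing every $A_n$, so
\begin{equation}\label{eq:cofinal}
\text{every }Y\in\LL(U)\text{ is contained in some }Y_n.
\end{equation}

\section{Geometric and ghostly ideals}\label{sec:ideals}

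For $T\in C^*_u(X)$ and $\eps>0$, put $\supp_\eps(T):=\{(x,y):|T(x,y)|\ge\eps\}$ and $\row_\eps(T):=\rr(\supp_\eps(T))$.

\begin{defn}[\cite{CW04,WZ}]
Let $U\subseteq\beta X$ be invariant and open. The \emph{geometric ideal} $I(U)$ is the norm closure of the set of $T\in\CC_u[X]$ whose continuous extension to $G$ vanishes outside $G_U$. The \emph{ghostly ideal} is
\[
\tI(U):=\{T\in C^*_u(X):\row_\eps(T)\in\LL(U)\text{ for all }\eps>0\}.
\]
For an ideal $I$ in $C^*_u(X)$, put $U(I):=\bigcup_{T\in I,\,\eps>0}\overline{\row_\eps(T)}$.
\end{defn}

\begin{lem}\label{lem:ideals}
Both $\tI(U)$ and $I(U)$ are ideals. Moreover:
\begin{enumerate}
\item $I(U)$ is the closure of $\tI(U)\cap\CC_u[X]$. In particular, $\chi_Y\in I(U)$ for $Y\in\LL(U)$.
\item $T\in C^*_u(X)$ belongs to $I(U)$ if and only if $\inf_{Y\in\LL(U)}\|\chi_{Y^c}T\|=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\row_{2\eps}(T+T')\subseteq\row_\eps(T)\cup\row_\eps(T')$, and $\row_\eps(T')=\emptyset$ when $\|T'\|<\eps$. So $\tI(U)$ is a closed subspace. If $A\ne0$ has propagation at most $R$ and $c:=b_R\|A\|$, then $\row_{c\eps}(TA)$ and $\row_{c\eps}(AT)$ lie in $\Nd_R(\row_\eps(T))$. So $\tI(U)$ is an ideal.

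(1). Let $T\in\CC_u[X]$. Its extension is non-zero exactly on $\bigcup_{\eps>0}\overline{\supp_\eps(T)}$, and $\rr$ maps $\overline{\supp_\eps(T)}$ onto $\overline{\row_\eps(T)}$. Thus the extension vanishes outside $G_U$ if and only if $T\in\tI(U)$. This proves (1), and also shows that $I(U)$ is an ideal.

(2). If $T\in\tI(U)$ has propagation at most $R$ and $Y=\row_\eps(T)$, then $\|\chi_{Y^c}T\|\le b_R\eps$ by \eqref{eq:schur}. So the infimum vanishes for such $T$, and hence for their norm limits. The converse holds because $\chi_YT\in I(U)$ for $Y\in\LL(U)$.
\end{proof}

The next result is not needed for Theorem \ref{intro:main}. Its substance is the inclusion $I(U)\subseteq I$, which goes back to \cite{CW04}. We prove it by a standard compression to the diagonal.

\begin{thm}\label{thm:sandwich}
Let $U\subseteq\beta X$ be invariant and open. Then $U(I(U))=U(\tI(U))=U$, and every ideal $I$ with $U(I)=U$ satisfies $I(U)\subseteq I\subseteq\tI(U)$.
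\end{thm}

\begin{proof}
Lemma \ref{lem:ideals}(1) gives $U\subseteq U(I(U))\subseteq U(\tI(U))\subseteq U$. Suppose that $U(I)=U$. Then $I\subseteq\tI(U)$ by definition. By Lemma \ref{lem:ideals}(2), it remains to show that $\chi_Y\in I$ for $Y\in\LL(U)$. By compactness, $Y$ is covered by finitely many sets $\row_\eps(T)$ with $T\in I$, so we may assume that it is one of them.

The operator $H:=TT^*\in I$ satisfies $H(x,x)\ge\eps^2$ on $Y$. Choose $A$ of propagation at most some $R$ with $\|H-A\|\le\eps^2/3$. A greedy colouring splits $Y$ into finitely many sets $Z$ in which distinct points are more than $R$ apart. Then $\chi_ZA\chi_Z$ is diagonal, so $\chi_ZH\chi_Z$ is within $2\eps^2/3$ of its own diagonal part. Hence $\chi_ZH\chi_Z\ge(\eps^2/3)\chi_Z$. Since ideals are hereditary, $\chi_Z\in I$. Summing over $Z$ gives $\chi_Y\in I$.
\end{proof}

\section{Partial Property A}\label{sec:partialA}

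\begin{defn}
Let $Z\subseteq X$, $R,S>0$ and $\eps\in(0,1)$. An \emph{$(R,\eps,S)$-family on $Z$} is a family $(\xi_x)_{x\in Z}$ of non-negative vectors in $\ell^2(X)$ such that $\xi_x$ is supported in $B(x,S)$ and
\[
|\langle\xi_x,\xi_y\rangle-1|\le\eps\quad\text{for all }x,y\in Z\text{ with }d(x,y)\le R.
\]
\end{defn}

Up to normalising the vectors, Property A says that for all $R$ and $\eps$ there is such a family on $X$ for some $S$ (see \cite[1.2.4]{Wil09}). The partial version allows us to discard a member of $\LL(U)$. This is a variant of \cite[Proposition 8.2]{WZ}, and it follows from the continuity of $\sigma_f$ and $\Delta_f$.

\begin{prop}\label{prop:dictionary}
Let $U\subseteq\beta X$ be invariant and open, and put $K:=\beta X\setminus U$. Then $G_K$ is amenable if and only if for all $R>0$ and $\eps\in(0,1)$ there are $Y\in\LL(U)$, $S>0$ and an $(R,\eps,S)$-family on $Y^c$.
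\end{prop}

\begin{proof}
\emph{Necessity.} Take $g$ as in the definition of amenability, for $\eps$ and the compact set $\overline{E_R}\cap G_K$. By Tietze's theorem, $g$ extends to a non-negative $f\in C_c(G)$ supported in some $\overline{E_S}$. The set
\[
D:=\{\gamma\in\overline{E_R}:|\sigma_f(\rr(\gamma))-1|+\Delta_f(\gamma)\ge\eps\}
\]
is compact and misses $G_K$. So $\rr(D)$ is a compact subset of $U$, and $Y:=\rr(D)\cap X$ belongs to $\LL(U)$. Put $\xi_x(z):=f(z,x)^{1/2}$. Since $|\sqrt{st}-s|\le|t-s|$ for $s,t\ge0$, for $x\in Y^c$ and $d(x,y)\le R$ we get
\[
|\langle\xi_x,\xi_y\rangle-1|\le|\sigma_f(x)-1|+\Delta_f(x,y)<\eps.
\]

\emph{Sufficiency.} Take an $(R,\eps,S)$-family $(\xi_x)$ on $Y^c$, where $Y\in\LL(U)$. Put $\eta_x:=\xi_x/\|\xi_x\|$ for $x\in Y^c$ and $\eta_x:=\delta_x$ for $x\in Y$. The formula $f(z,x):=\eta_x(z)^2$ defines $f\in C_c(G)$ with values in $[0,1]$ and $\sigma_f\equiv1$. For $x,y\in Y^c$ with $d(x,y)\le R$ we have $\langle\eta_x,\eta_y\rangle\ge\frac{1-\eps}{1+\eps}\ge1-2\eps$, and hence
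\[
\Delta_f(x,y)\le\|\eta_x-\eta_y\|\,\|\eta_x+\eta_y\|\le4\sqrt\eps.
\]
Every $\gamma\in\overline{E_R}\cap G_K$ has its range and source outside $\overline Y$, so it is a limit of such pairs $(x,y)$. Thus $\Delta_f(\gamma)\le4\sqrt\eps$. As $R$ and $\eps$ are arbitrary, the restrictions of these functions $f$ show that $G_K$ is amenable.
\end{proof}

\section{Characterisation for $I(U)=\tI(U)$}\label{sec:main}

\subsection{Locally positive operators}
We say that a self-adjoint operator $T$ is \emph{positive on} a set $B\subseteq X$ if $\langle Tu,u\rangle\ge0$ for all $u\in\ell^2(B)$. The key step is the following.

\begin{lem}\label{lem:separation}
Suppose that there is no $(R,\eps,S)$-family on $Z\subseteq X$. Then there are a finite set $F\subseteq Z$ and a self-adjoint operator $T=\chi_FT\chi_F$ such that:
\begin{enumerate}
\item[(a)] $\|T\|\le1$ and $T$ has propagation at most $R$;
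\item[(b)] $T$ is positive on every ball of radius $S$;
\item[(c)] $\|T_-\|\ge\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Each vector of a family ranges over a compact subset of the finite-dimensional space $\ell^2(B(x,S))$, and each constraint is closed and involves at most two vectors. By Tychonoff's theorem, there is already no $(R,\eps,S)$-family on some finite set $F\subseteq Z$.

Put $E:=E_R\cap(F\times F)$. In the Euclidean space of symmetric functions $E\to\RR$, consider the cube $Q:=\{k:|k-1|\le\eps\text{ on }E\}$ and the convex cone $C$ of all finite sums
\[
k(x,y)=\sum_i\eta_i(x)\eta_i(y),
\]
where each $\eta_i\colon F\to\RR$ is supported in a ball $B(z_i,S)$ with $z_i\in X$. For such a $k$, the vector $\xi_x(z):=\big(\sum_{i:\,z_i=z}\eta_i(x)^2\big)^{1/2}$ is supported in $B(x,S)$ and has $\|\xi_x\|^2=k(x,x)$. Two applications of the Cauchy--Schwarz inequality give
\[
k(x,y)\le\langle\xi_x,\xi_y\rangle\le\sqrt{k(x,x)k(y,y)}\quad\text{for }(x,y)\in E.
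\]
If $k$ were in $Q$, then $(\xi_x)$ would be an $(R,\eps,S)$-family on $F$. Hence $C\cap Q=\emptyset$.

We separate these two convex sets by a hyperplane. Since $C$ is a cone, we obtain a non-zero symmetric $a\colon E\to\RR$ whose inner product is non-negative with every element of $C$ and non-positive with every element of $Q$. Testing on $\eta(x)\eta(y)\in C$ and on $1+\eps\operatorname{sgn}(a)\in Q$ gives
\begin{equation}\label{eq:dual}
\sum_{x,y}a(x,y)\eta(x)\eta(y)\ge0
\qquad\text{and}\qquad
\sum_{x,y}a(x,y)\le-\eps\sum_{x,y}|a(x,y)|
\end{equation}
for every real $\eta$ supported in a ball of radius $S$. Here $a$ is extended by zero to $X\times X$.

Put $m(x):=\sum_y|a(x,y)|$ and discard from $F$ the points where $m$ vanishes. Define
\[
T(x,y):=\frac{a(x,y)}{\sqrt{m(x)m(y)}}\quad\text{for }x,y\in F,
\]
and $T(x,y):=0$ otherwise. This is a real symmetric matrix of propagation at most $R$. Condition (a) holds because
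\[
|\langle Tu,u\rangle|\le\sum_{x,y\in F}|a(x,y)|\cdot\frac12\Big(\frac{|u(x)|^2}{m(x)}+\frac{|u(y)|^2}{m(y)}\Big)\le\|u\|^2.
\]
For (b) it suffices to consider real vectors $u$, and then we apply the first inequality in \eqref{eq:dual} to $\eta=u/\sqrt m$ on $F$. The second inequality in \eqref{eq:dual} says that $\langle Tv,v\rangle\le-\eps\|v\|^2$ for the non-zero vector $v=\sqrt m$, which gives (c).
\end{proof}

\begin{lem}\label{lem:ghost}
Let $T\in C^*_u(X)$ be self-adjoint. Suppose that for every $S>0$, the operator $T$ is positive on $B(x,S)$ for all but finitely many $x\in X$. Then $T_-$ is a ghost.
\end{lem}

\begin{proof}
We may assume that $X$ is infinite. If $A$ has propagation at most $S$, then $A\delta_x$ is supported in $B(x,S)$, and so
\[
\liminf_{x\to\infty}\langle TA\delta_x,A\delta_x\rangle\ge0.
\]
This inequality passes to norm limits, so it holds for every $A\in C^*_u(X)$. For $A=(T_-)^{1/2}$ we have $ATA=-(T_-)^2$, and the inequality says that $\|T_-\delta_x\|\to0$. It remains to note that $|T_-(x,y)|\le\min\{\|T_-\delta_x\|,\|T_-\delta_y\|\}$.
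\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
Let $U\subseteq\beta X$ be a non-empty invariant open set, and consider the conditions:
\begin{enumerate}
\item $X$ has partial Property A towards $\beta X\setminus U$;
\item $\tI(U)=I(U)$;
\item $I_G\subseteq I(U)$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $U$ is countably generated, then also $(3)\Rightarrow(1)$.
\end{thm}

\begin{proof}
``(1) $\Rightarrow$ (2)'': Let $T\in\tI(U)$ and $\delta>0$. Choose $A$ of propagation at most some $R$ with $\|T-A\|\le\delta$, and then $\eps\in(0,1)$ with $\eps b_R\|A\|\le\delta$. Proposition \ref{prop:dictionary} provides $Y\in\LL(U)$ and an $(R,\eps,S)$-family $(\xi_x)$ on $Z:=Y^c$. Put $\xi_x:=0$ for $x\in Y$. The operator $V\colon\delta_x\mapsto\delta_x\otimes\xi_x$ satisfies $\|V\|^2\le2$. So the map $M(H):=V^*(H\otimes1)V$ on bounded operators has norm at most $2$, and it multiplies the $(x,y)$-entry by $\langle\xi_x,\xi_y\rangle$.

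The operator $M(T)$ has propagation at most $2S$, and $|M(T)(x,y)|\le2|T(x,y)|$. Hence $M(T)\in\tI(U)\cap\CC_u[X]\subseteq I(U)$. By \eqref{eq:schur} we have $\|\chi_ZA\chi_Z-M(A)\|\le\eps b_R\|A\|\le\delta$, and therefore $\|\chi_ZT\chi_Z-M(T)\|\le4\delta$. Since $T-\chi_ZT\chi_Z=\chi_YT+\chi_ZT\chi_Y\in I(U)$, the distance from $T$ to $I(U)$ is at most $4\delta$. Thus $T\in I(U)$.

``(2) $\Rightarrow$ (3)'': Finite sets belong to $\LL(U)$, so $I_G\subseteq\tI(U)$.

``(3) $\Rightarrow$ (1)'': Suppose that (1) fails. By Proposition \ref{prop:dictionary}, there are $R$ and $\eps$ such that for all $Y\in\LL(U)$ and $S>0$ there is no $(R,\eps,S)$-family on $Y^c$. Let $(Y_n)$ be as in \eqref{eq:cofinal}. For $n=1,2,\dots$ in turn, apply Lemma \ref{lem:separation} with
\[
S=n\quad\text{and}\quad Z=(Y_n\cup F_1\cup\dots\cup F_{n-1})^c
\]
to obtain a finite set $F_n\subseteq Z$ and an operator $T_n$. This is allowed because finite sets belong to $\LL(U)$.

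The sets $F_n$ are disjoint, so by (a) the sum $T:=\bigoplus_nT_n$ is a self-adjoint element of $\CC_u[X]$. By (b), $T$ is positive on $B(x,n)$ whenever this ball misses $F_1\cup\dots\cup F_{n-1}$, which is the case for all but finitely many $x$. Lemma \ref{lem:ghost} shows that $T_-=\bigoplus_n(T_n)_-$ is a ghost. On the other hand, every $Y\in\LL(U)$ lies in some $Y_n$ and hence misses $F_n$. By (c),
\[
\|\chi_{Y^c}T_-\|\ge\|(T_n)_-\|\ge\eps.
\]
So $T_-\notin I(U)$ by Lemma \ref{lem:ideals}(2), and (3) fails.
\end{proof}

\section{Countable generatedness}\label{sec:countable}

We now show that neither of the implications $(1)\Rightarrow(2)\Rightarrow(3)$ can be reversed in general. We quote two results. First, there are finitely generated groups without Property A; this is due to Gromov, and we refer to \cite{Osa20} for a construction. Second, every infinite group $\Gamma$ carries a non-principal ultrafilter $p$ such that
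\begin{equation}\label{eq:idempotent}
\lim_{h\to p}\lim_{g\to p}\varphi(gh)=\lim_{g\to p}\varphi(g)\quad\text{for all }\varphi\in\ell^\infty(\Gamma).
\end{equation}
This is the Ellis--Numakura idempotent theorem \cite[Theorem 2.5]{HS12}, applied to the Stone--\v{C}ech boundary of the opposite group.

\begin{prop}\label{prop:counter}
Let $\Gamma$ be a finitely generated group without Property A, with a left-invariant word metric. There is a non-empty invariant open set $U\subseteq\beta\Gamma$ such that $\tI(U)=I(U)$, although $\Gamma$ does not have partial Property A towards $\beta\Gamma\setminus U$.
\end{prop}

\begin{proof}
Fix $p$ as in \eqref{eq:idempotent}. Let $\LL$ consist of the sets $Y\subseteq\Gamma$ such that, for each $x\in\Gamma$, we have $gx\notin Y$ for $p$-almost all $g$. Balls are finite and $B(gx,R)=gB(x,R)$, so $\LL$ is an ideal in $\Gamma$. It contains the finite sets. By Section \ref{ssec:L}, $\LL=\LL(U)$ for a non-empty invariant open set $U$.

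Define $\Phi(T)(x,y):=\lim_{g\to p}T(gx,gy)$. Then $\Phi(T)$ is a weak limit of unitary conjugates of $T$, so $\Phi$ is a linear contraction. It does not increase propagation, and $\Phi^2=\Phi$ by \eqref{eq:idempotent}. The definition of $\LL$ shows that $\Phi$ vanishes on $\tI(U)$.

Conversely, suppose that $A$ has propagation at most $R$ and $\Phi(A)=0$. For each $x$, the non-zero entries in row $gx$ are among the finitely many $A(gx,gy)$ with $y\in B(x,R)$, and these tend to $0$ along $p$. So $\row_\eps(A)\in\LL$ for all $\eps$, and $A\in I(U)$. Now let $T\in\tI(U)$ and choose $A_n\in\CC_u[\Gamma]$ converging to $T$. The operators $A_n-\Phi(A_n)$ have finite propagation and are annihilated by $\Phi$, so they lie in $I(U)$. They converge to $T-\Phi(T)=T$. Hence $\tI(U)=I(U)$.

Finally, if $(\xi_x)$ is an $(R,\eps,S)$-family on $Y^c$ with $Y\in\LL$, then $\xi'_x(z):=\lim_{g\to p}\xi_{gx}(gz)$ defines an $(R,\eps,S)$-family on all of $\Gamma$. By Proposition \ref{prop:dictionary}, partial Property A towards $\beta\Gamma\setminus U$ would therefore imply Property A.
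\end{proof}

\begin{ex}\label{ex:counter}
We use Wang's space, as described in \cite[Section 5]{WZ}. Let $(X_i)$ be a sequence of expander graphs with $|X_i|\to\infty$. Let $X=\bigsqcup_{i,j}X_{ij}$, where $X_{ij}$ is a copy of $X_i$ whose distance to its complement tends to infinity as $i+j\to\infty$. Consider the sets $Y$ such that, for all but finitely many $i$, the set $Y$ meets $X_{ij}$ for only finitely many $j$. They form an ideal $\LL(U)$ in $X$.

Let $T$ be a ghost with diagonal blocks $T_{ij}$. The difference $T-\bigoplus T_{ij}$ is compact, as one sees by approximating $T$ from $\CC_u[X]$, so it lies in $I(U)$. For each fixed $i$ we have $\|T_{ij}\|\to0$ as $j\to\infty$. So for each $\eps>0$, the union of the blocks with $\|T_{ij}\|>\eps$ belongs to $\LL(U)$. Lemma \ref{lem:ideals}(2) now gives $T\in I(U)$. Thus $I_G\subseteq I(U)$.

Let $P$ be the projection onto the functions which are constant on each block. It lies in $C^*_u(X)$ by the spectral gap of the Laplacian. Its entries on $X_{ij}$ equal $1/|X_i|$, so $P\in\tI(U)$. Every $Y\in\LL(U)$ misses some block, so $\|\chi_{Y^c}P\|=1$ and $P\notin I(U)$. Hence (3) holds and (2) fails.
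\end{ex}

These examples leave the following problem open.

\begin{Q}
Is there a geometric condition on $\LL(U)$ which is equivalent to $\tI(U)=I(U)$ for every invariant open set $U\subseteq\beta X$?
\end{Q}

\end{document}
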